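\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\mbar}{\overline{m}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{\bf Precision Naturalness without Blind Spots:\\
An Optimal Bound for Scalar Top Partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projections for tests of naturalness at future $e^+e^-$ colliders are usually
made for two stops with a chosen mixing, and they weaken in a ``blind spot''
where the loop effects cancel. In this paper we determine how much fine-tuning
a null result implies in the worst case. We allow any number $N$ of scalar top
partners, colored or not, with arbitrary masses, quartic couplings and
trilinear mixing. We assume that states differing by a full unit of $T_3$ do
not mix, and we show that this assumption cannot be dropped. At one loop and to
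all orders in the Higgs VEV, the combination $1-\kappa_Z+\alpha T/2$ is a sum
of squares. At fixed fine-tuning and fixed $N$, it is never smaller than $4/5$
of its value for degenerate, unmixed partners. The constant $4/5$ is optimal,
and it is attained by heavy degenerate stops exactly in the blind spot. We also
find the optimal joint bound from $T$ and $\kappa_Z$ for partners made of
doublets and singlets. The guaranteed reach is a few percent to ten percent in
fine-tuning for ordinary or folded stops, and tens of percent or weaker for a
general sector.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Scalars that cancel the top quark's contribution to the Higgs mass must couple
strongly to the Higgs boson. They may escape direct searches because their
decays are hard to see, or because they carry no QCD charge, as in folded SUSY
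\cite{folded} and in models with singlet partners \cite{hyperbolic,tripled}.
Their loops still correct Higgs and electroweak observables. It is therefore
important to know what a null result at a lepton collider would imply for the
spectrum that is hardest to detect.

Fan, Reece and Wang \cite{FRW} found that the $T$ parameter and the Higgs
couplings at CEPC, FCC-ee and ILC probe stops down to a few percent in
fine-tuning. Their loop observables lose most of their power near
$X_t^2=m_{\tilde t_1}^2+m_{\tilde t_2}^2$ (see also \cite{CFMP}). For ordinary
stops they covered this blind spot with $b\to s\gamma$ and the $hb\bar b$
coupling, which bring in the higgsinos and heavy Higgs bosons. For folded stops
it was left open.

Later work has gone in two directions. The first is higher precision. Greljo,
Stefanek and Valenti \cite{GSV} obtain per-mille sensitivity to fine-tuning at
FCC-ee for maximal stop mixing. They also observe that, at fixed $X_t$, the $T$
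parameter can be evaded only by making a stop heavy. Parametric uncertainties
are assessed in \cite{GMSV}. The second direction is greater generality. Craig,
Englert and McCullough \cite{CEM} had already tied the $hZZ$ coupling to
naturalness for degenerate, unmixed partners. Curtin and Saraswat \cite{CS}
built a phenomenological no-lose theorem from simplified models. Essig, Meade,
Ramani and Zhong \cite{EMRZ} showed that blind spots are common when there are
several partners, and noted that observables quadratic in the couplings can
help to fill them. Most recently, Guedes, McCullough and Olgoso \cite{GMO}
extended the dispersive arguments of \cite{LRV,FRU} to one loop. They fixed the
sign of the dimension-six coefficient $2C_{H\Box}+C_{HD}$ in theories with no
doubly charged channel, and noted that it can be arranged as a sum of squares.

A sign does not say how small an effect can be. Our main result supplies the
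minimum size. For any sector of $N$ complex scalars in the class defined below,
\begin{equation}
\boxed{\;\eps\equiv 1-\kappa_Z+\frac{\alpha T}{2}\;\ge\;
\frac45\cdot\frac{6}{N}\cdot\frac{m_t^4}{8\pi^2v^2\,\mbar^2}\;}
\label{main}
\end{equation}
where $\mbar^2$ is the combination of masses and trilinear couplings that
determines the fine-tuning. For stops, $N=6$ and
$2\mbar^2=m_{\tilde t_1}^2+m_{\tilde t_2}^2+X_t^2$. Without the factor $4/5$,
the right-hand side is the result of \cite{CEM} for degenerate, unmixed
partners. Thus no choice of masses and mixings can reduce this signal by more
than 20\% at fixed tuning. Eq.~(\ref{main}) holds at one loop with no expansion
in $v/\mbar$, and its constant is optimal.

We do not improve the best-case reach, and our worst-case numbers are smaller
than the maximal-mixing ones of \cite{GSV}. The advance is that the bound holds
for every spectrum in a much larger class of theories, and that the extremal
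spectrum is identified.

In Section~\ref{sec:loops}, we parametrize the partner sector and compute its
loop effects. In Section~\ref{sec:higgs}, we derive Eq.~(\ref{main}) and extend
it to large towers of states. In Section~\ref{sec:oblique}, we add the
information carried by $T$ alone. In Section~\ref{sec:blind}, we show that the
blind spot saturates the bound, and exhibit a true blind spot outside our
class. In Section~\ref{sec:concl}, we discuss the implications for future
colliders. The integral inequality on which the bound rests is proved in
Appendix~\ref{app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Loop Effects of Scalar Top Partners}
\label{sec:loops}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Parametrization of the Partner Sector}

We add to the Standard Model complex scalars $\Phi$ with no VEVs and with
renormalizable interactions quadratic in $\Phi$,
\begin{equation}
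{\cal L}=|D_\mu\Phi|^2-\Phi^\dagger M^2(H)\Phi .
\end{equation}
Traces below include color, and a real scalar counts as half of a complex one.
In a neutral Higgs background the mass matrix splits into blocks that do not
mix with one another. We assume that {\bf in each block $T_3$ takes at most two
values, which differ by $1/2$}, and we call such a sector {\em two-level}.
Stops and sbottoms with arbitrary flavor structure and phases are two-level. So
are their folded counterparts, any number of copies of them, and any set of
SU(2)$_L$ singlets.

In each block we can write $2T_3={\rm const}+P/2$, where $P=\pm1$. With
$x=|H|^2$ and a real background, gauge invariance requires
\begin{equation}
M^2=M_0^2+\sqrt{x}\,A+x\,\lambda .
\label{M2}
\end{equation}
The Hermitian matrices $M_0^2$ and $\lambda$ commute with $P$, and $A$
anticommutes with it. They are otherwise arbitrary. We denote the physical
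masses, evaluated at $x=v^2/2$ with $v\approx246$ GeV, by $m_i^2>0$. For
Euclidean momentum $p^2=s$ we define
\begin{equation}
G=(s+M^2)^{-1},\qquad
\widetilde G=PGP=(s+M_0^2-\sqrt x\,A+x\lambda)^{-1}.
\end{equation}
For stops, neglecting $D$-terms, $\lambda=y_t^2$, $A=y_tX_t\sigma_1$ and
$P=\sigma_3$, where $y_t=\sqrt2\,m_t/v$.

The partners and the top quark correct the Higgs mass parameter, evaluated at
the vacuum, by
\begin{equation}
\delta m_H^2=\frac{\partial V_{\rm 1\,loop}}{\partial x}
=\frac1{16\pi^2}\int_0^{\Lambda^2}\! s\,ds
\left[b(s)-\frac{6y_t^2}{s+m_t^2}\right],\qquad
b(s)\equiv\Tr\left(G\,\partial_xM^2\right).
\label{tadpole}
\end{equation}
At large $s$,
$b=\Tr\lambda/s-[\Tr(\lambda M^2)+\frac12\Tr A^2]/s^2+\dots$.
The scalars are top partners if they cancel the quadratic divergence,
\begin{equation}
\Tr\,\lambda=6y_t^2 .
\label{sumrule}
\end{equation}
The remaining logarithm is governed by the scale $\mbar$, defined in the mass
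eigenbasis by
\begin{equation}
6y_t^2\,\mbar^2\equiv\sum_i|\lambda_{ii}|\,m_i^2+\frac12\Tr A^2 .
\label{mbar}
\end{equation}
The absolute values play no role when $\lambda\ge0$, as for $F$-term quartics.
Otherwise they express the usual rule that a cancellation between different
mass parameters counts as tuning. The leading-log tuning $2|\delta
m_H^2|/m_h^2$ is then
\begin{equation}
\Delta=\frac{3m_t^2\,(\mbar^2-m_t^2)}{\pi^2v^2m_h^2}\,\log\frac{\Lambda}{\mbar}.
\label{Delta}
\end{equation}
For stops this is the measure of \cite{FRW,KN}, up to the difference
$\mu/\tan\beta$ between $A_t$ and $X_t$. Our logarithm is slightly smaller,
since $\mbar^2\ge m_{\tilde t_1}m_{\tilde t_2}$. Finally, $N$ is the number of
mass eigenstates with $\lambda_{ii}>0$.

\subsection{The Higgs Coupling to $Z$ Bosons}

We need the two-derivative part of the one-loop action, which is known to all
orders in the background \cite{Chan,CCLS}. It follows from the second-order
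term $-\frac12\Tr(G\,\delta M^2G\,\delta M^2)$ and the expansion
\begin{equation}
\int_pG_i(p+q)G_j(p)={\rm const}-\frac{q^2}{2}\int_pp^2G_i^2G_j^2+\dots,
\qquad G_i=\frac1{p^2+m_i^2}.
\end{equation}
Using $\partial_\mu G=-G(\partial_\mu M^2)G$, the correction to the kinetic
term is
\begin{equation}
\delta{\cal L}=\frac12\|\partial_\mu G\|^2,\qquad
\|Y\|^2\equiv\frac1{32\pi^2}\int_0^\infty s^2ds\;\Tr\,Y^\dagger Y .
\label{kin}
\end{equation}
Take $H=(0,he^{i\theta})/\sqrt2$. Then
$G(h,\theta)=e^{-2i\theta T_3}G(h)e^{2i\theta T_3}$, and
\begin{equation}
{\cal L}=\frac12Z_h(\partial h)^2+\frac12R^2(\partial\theta)^2,\qquad
Z_h=1+\|\partial_hG\|^2,\qquad R^2=h^2+\|\partial_\theta G\|^2 .
\end{equation}
Complex phases can also give a one-loop $\partial h\,\partial\theta$ term, which
affects what follows only at two loops. Gauge invariance makes the $Z$ mass
proportional to $R(h)$. With $v$ defined by the Fermi constant, $R=v(1-\hat
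T/2)$ at the vacuum, where $\hat T=\alpha T$. We normalize the non-derivative
coupling of the canonical Higgs field $h_c$ as $\kappa_Z(m_Z^2/v)\,h_cZ_\mu
Z^\mu$. Then $\kappa_Z=v\,\partial_hR/(R\sqrt{Z_h})$, and at one loop
\begin{equation}
\eps=1-\frac{\partial_hR}{\sqrt{Z_h}}
=\frac12\|\partial_hG\|^2-\partial_h\!\left(\frac{\|\partial_\theta G\|^2}{2h}\right).
\label{epsgen}
\end{equation}
At dimension six, $\eps=-v^2(2C_{H\Box}+C_{HD})/2$, which is the combination
studied in \cite{GMO}.

So far we have not used the two-level condition. It implies $\partial_\theta
G=-\frac i2[P,G]=-iPG_-$, where $G_-=(G-\widetilde G)/2$ is the part of $G$
that is odd under $P$. The even and odd parts are orthogonal in the norm
(\ref{kin}). Hence Eq.~(\ref{epsgen}) is a complete square:
\begin{equation}
\eps=\frac12\left\|\partial_hG-\frac{G_-}{h}\right\|^2
=\frac{v^2}{2}\left\|\partial_xG-\frac{G_-}{2x}\right\|^2 .
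\end{equation}
The resolvent identity gives $G-\widetilde G=-2\sqrt x\,GA\widetilde G=-2\sqrt
x\,\widetilde GAG$. Therefore
\begin{equation}
\partial_xG-\frac{G_-}{2x}
=-G\lambda G-\frac{GA(G-\widetilde G)}{2\sqrt x}
=-G\big(\lambda-A\widetilde GA\big)G\equiv-K ,
\label{K}
\end{equation}
and we arrive at
\begin{equation}
\eps=\frac{v^2}{64\pi^2}\int_0^\infty s^2ds\;\Tr K^2,\qquad
K=G\big(\lambda-A\widetilde GA\big)G .
\label{exact}
\end{equation}
The matrix $K$ is Hermitian. Eq.~(\ref{exact}) contains the full propagators at
the vacuum, so it is valid for any mixing angles.

\subsection{Electroweak Precision: the $T$ Parameter}

Applying Eq.~(\ref{kin}) to the charged Goldstone bosons as well gives $v^2\hat
T=\|[2T_1,G]\|^2-\|[2T_3,G]\|^2$. Consider a two-level sector made of doublets
and singlets, and let $G_t$ and $G_b$ be the blocks of $G$ on the upper and
lower components of the doublets. Since $(2T_1)^2=(2T_3)^2$, the terms
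containing $G^2$ cancel. The rest gives
\begin{equation}
\hat T=\frac1{16\pi^2v^2}\int_0^\infty s^2ds\;\Tr\,(G_t-G_b)^2 .
\label{T}
\end{equation}
This is the standard squark result \cite{DH} before the momentum integral is
performed.

\subsection{Comments on the Relation to Measured Rates}
\label{sec:comments}

The quantity $\eps$ is defined at zero momentum. For gauge-singlet partners,
the Higgsstrahlung rate changes only through the derivative of the Higgs
self-energy at $p^2=m_h^2$ \cite{CEM}. For $m_i>m_h/2$ its magnitude is larger
than at $p^2=0$, so $|\delta\sigma_{Zh}/\sigma_{Zh}|\ge2\eps$. In this case our
bounds apply directly to the rate.

Charged partners also generate operators containing field strengths
\cite{CFMP,HLM}. These can cancel $\eps$ in the total rate \cite{CGLW}, so
$\eps$ must be extracted from a fit that separates the operators. For charged
partners with masses near the collision energy, a comparison with data also
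requires the momentum-dependent terms, which we do not compute.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higgs Coupling Constraints on Top Partners}
\label{sec:higgs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Optimal Bound}

Write $A\widetilde GA=BGB^\dagger$ with $B=AP$. In the mass eigenbasis the
diagonal entries of $K$ are
\begin{equation}
K_{ii}=\frac1{(s+m_i^2)^2}\left(\lambda_{ii}-\sum_j\frac{|B_{ij}|^2}{s+m_j^2}\right),
\qquad \sum_j|B_{ij}|^2=(A^2)_{ii}.
\label{Kii}
\end{equation}
The factor in parentheses is a momentum-dependent coupling of state $i$ to the
Higgs. Mixing can make it vanish at one momentum, but it always returns to
$\lambda_{ii}$ at large $s$. Keeping it small over a wide range of momenta
requires large trilinear couplings, which cost fine-tuning.

Appendix~\ref{app} makes this trade-off exact. For $\ell,m^2>0$, arbitrary
masses $m_j^2\ge0$, and weights $w_j\ge0$ with sum $w$,
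\begin{equation}
\int_0^\infty\frac{s^2ds}{(s+m^2)^4}\left(\ell-\sum_j\frac{w_j}{s+m_j^2}\right)^2
\;\ge\;\frac4{15}\,\frac{\ell^3}{\ell m^2+w/2}.
\label{lemma}
\end{equation}
Equality holds for a single mass $m_j=m$ with $w=2\ell m^2$.

We apply Eq.~(\ref{lemma}) to each of the $N$ states with $\lambda_{ii}>0$, and
discard all other terms in $\Tr K^2$, which are non-negative. Setting
$u_i=\lambda_{ii}m_i^2+\frac12(A^2)_{ii}$, we find
\begin{equation}
\eps\ge\frac{v^2}{240\pi^2}\sum_{i=1}^N\frac{\lambda_{ii}^3}{u_i}
\ge\frac{v^2}{240\pi^2}\,\frac{\big(\sum_{i=1}^N\lambda_{ii}\big)^3}{N\sum_{i=1}^Nu_i}.
\label{holder}
\end{equation}
The second step is H\"older's inequality, applied to
$\lambda_{ii}=(\lambda_{ii}^3/u_i)^{1/3}\,u_i^{1/3}\,1^{1/3}$. By
Eq.~(\ref{sumrule}) the sum in the numerator is at least $6y_t^2$. By
Eq.~(\ref{mbar}) the sum in the denominator is at most $6y_t^2\mbar^2$. Hence
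\begin{equation}
\eps\ge\frac{3m_t^4}{5\pi^2v^2N\mbar^2},
\end{equation}
which is Eq.~(\ref{main}).

\subsection{Towers of States and Low Cutoffs}
\label{sec:towers}

A few fields that couple to the Higgs may mix with many others, through flavor
violation or in a tower of scalars. Then $N$ is large although the rank of the
couplings is small. Let $r$ be the dimension of the space spanned by the images
of $\lambda$ and $A$. The rank of $K$ is at most $r$, so $\Tr K^2\ge(\Tr
K)^2/r$. Taking the trace of Eq.~(\ref{K}) and using $\Tr\,G_-=0$ gives $\Tr
K=-\partial_x\Tr\,G=-b'(s)$. Thus
\begin{equation}
\eps\ge\frac{v^2}{64\pi^2r}\,E,\qquad E\equiv\int_0^\infty s^2\,b'(s)^2\,ds .
\label{E}
\end{equation}
The function $b$ is the one that appears in the Higgs mass correction
(\ref{tadpole}).

Suppose that $\lambda\ge0$. We have $b=\Tr(G\lambda)-\frac12\Tr(GA\widetilde
GA)$, with $G\ge1/s-M^2/s^2$ and $0<G,\widetilde G\le1/s$. It follows that
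$b\ge6y_t^2(1/s-\mbar^2/s^2)$. With $s_0=2\mbar^2$, an integration by parts
gives
\begin{equation}
\int_{s_0}^\infty(-b')\left(1-\frac{s_0}{s}\right)ds
=s_0\int_{s_0}^\infty\frac{b}{s^2}\,ds\ge\frac{y_t^2}{\mbar^2}.
\end{equation}
By the Cauchy--Schwarz inequality the left side is at most $\sqrt{E/(3s_0)}$.
Therefore $E\ge6y_t^4/\mbar^2$, and
\begin{equation}
\eps\ge\frac12\cdot\frac6r\cdot\frac{m_t^4}{8\pi^2v^2\mbar^2}.
\label{rank}
\end{equation}
The total number of states has dropped out, at the price of replacing $4/5$ by
$1/2$.

Eq.~(\ref{E}) also gives a statement that needs neither a large logarithm nor
the sum rule (\ref{sumrule}). For any cutoff,
\begin{equation}
\int_0^{\Lambda^2}s\,b\,ds=\frac12\int_0^\infty(-b')\,\min(s,\Lambda^2)^2\,ds
\le\Lambda^3\sqrt{E/3}.
\end{equation}
Below $\Lambda$, the scalars can therefore cancel at most a fraction
$\Lambda/\Lambda_\eps$ of the top quark's quadratic divergence, where
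\begin{equation}
\Lambda_\eps=\frac{3\sqrt3\,m_t^2}{2\pi v\sqrt{r\eps}} .
\end{equation}
For $r=6$, $\eps=10^{-3}$ and $m_t=173$ GeV, this scale is $1.3$ TeV.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Oblique Constraints on Doublet Partners}
\label{sec:oblique}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Joint Bound}

A Tera-$Z$ run measures $\hat T$ about a hundred times more precisely than
$\kappa_Z$, so it pays to separate the two. Consider doublets $Q_a$ that couple
to the Higgs only through $H\cdot Q_a$, as the left-handed stop does, together
with any singlets. We take $\lambda\ge0$ and work at order $v^2$. Then $G_b$ is
independent of $v$, and $G_b-G_t$ is $v^2/2$ times the doublet block of $K$.
Comparing Eqs.~(\ref{exact}) and (\ref{T}), we see that {\bf the doublet block
of $K$ contributes exactly $\hat T$ to $\eps$}. The singlet block contributes
$\eps-\hat T$.

Let $N_D$ doublets carry a fraction $f$ of $\Tr\,\lambda$, and let $N_S$
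singlets carry the rest. We apply Eq.~(\ref{holder}) to each block, solve for
$\sum u_i$, and add the two results:
\begin{equation}
\mbar^2\ge\frac{3m_t^4}{5\pi^2v^2}
\left[\frac{f^3}{N_D\,\hat T}+\frac{(1-f)^3}{N_S\,(\eps-\hat T)}\right].
\label{joint}
\end{equation}
Stops have $f=1/2$ and $N_D=N_S=3$, while the singlet models
\cite{hyperbolic,tripled} correspond to $f=0$. Eq.~(\ref{joint}) covers
everything in between, for arbitrary masses and mixing.

\subsection{Constraints on the Stop Sector}

For one stop generation we can keep all orders in $v$ and include the
$D$-terms. We neglect sbottom mixing, as in \cite{FRW}. Let $m_{LL}^2$ and
$m_{RR}^2$ be the diagonal entries of the stop mass matrix, and let
$\delta=m_{LL}^2-m_{\tilde b_L}^2=m_t^2+m_W^2\cos2\beta$. Then
\begin{equation}
G_b-G_t=G_b\,G_t\left(\delta-\frac{m_t^2X_t^2}{s+m_{RR}^2}\right),
\qquad G_b,\,G_t\ge\frac1{s+m_{LL}^2}.
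\end{equation}
Eqs.~(\ref{T}) and (\ref{lemma}), with three colors, give
\begin{equation}
\hat T\ge\frac{\delta^3}{20\pi^2v^2\,(\delta\,m_{LL}^2+m_t^2X_t^2/2)}
\ge\frac{(m_t^2-m_W^2)^2}{40\pi^2v^2\,\mbar^2}.
\label{Tstop}
\end{equation}
In the last step we used $\delta\ge m_t^2-m_W^2>m_t^2/2$ and
$2\mbar^2=m_{LL}^2+m_{RR}^2+X_t^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Blind Spot as the Extremal Spectrum}
\label{sec:blind}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For stops without $D$-terms, $B=-iy_tX_t\sigma_2$ is unchanged by the rotation
to the mass basis. The matrix $K$ is then diagonal, and Eq.~(\ref{exact})
becomes
\begin{equation}
\eps=\frac{3m_t^4}{16\pi^2v^2}\int_0^\infty s^2ds
\left[\frac1{(s+m_{\tilde t_1}^2)^4}
\left(1-\frac{X_t^2}{s+m_{\tilde t_2}^2}\right)^2+(1\leftrightarrow2)\right].
\end{equation}
At $X_t=0$, the quantity $-2\eps$ agrees with the heavy-stop wavefunction
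correction to $\sigma_{Zh}$ in \cite{FRW,CEM}. Continued to $s=-m_{\tilde
t_1}^2$, the factor in parentheses is proportional to the on-shell $h\tilde
t_1\tilde t_1$ coupling, whose zero was identified in \cite{FRW} as the origin
of the blind spot. The loop samples this factor at every spacelike momentum,
and so it cannot vanish.

For equal soft masses $m\gg m_t$ and $\xi=X_t^2/m^2$, we have
$\mbar^2=m^2(1+\xi/2)$ and
\begin{equation}
\eps=\frac{m_t^4}{8\pi^2v^2\mbar^2}
\left(1+\frac\xi2\right)\left(1-\frac\xi2+\frac{\xi^2}{10}\right).
\end{equation}
The second polynomial is familiar from the Wilson coefficients of \cite{HLM}.
The product of the two has its minimum, $4/5$, at $\xi=2$. This is precisely
$X_t^2=m_{\tilde t_1}^2+m_{\tilde t_2}^2$. At this point $\hat T=\eps/2$, so
Eqs.~(\ref{main}) and (\ref{joint}) are both saturated. {\bf The degenerate
stop blind spot minimizes $\eps$ at fixed tuning among all two-level sectors
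with $N=6$.}

For any even $N$, the bound is saturated by $N/2$ heavy degenerate
doublet--singlet pairs with $\lambda=6y_t^2/N$ and $A^2=2\lambda m^2$. These
spectra have $b(0)=0$ at leading order, so by the low-energy theorem they do
not correct the $hgg$ or $h\gamma\gamma$ couplings. Measuring those couplings
cannot improve the worst case.

The two-level condition cannot be dropped. Consider a real singlet $S$ and a
doublet with real components $\phi_a$, and write the Higgs in the same way,
with $h_ah_a=2|H|^2$. Let
\begin{equation}
V=\frac12m_S^2S^2+\frac12m_\phi^2\phi_a\phi_a
+\frac{\lambda_0}4\left[h_ah_aS^2+(h_a\phi_a)^2\right].
\end{equation}
The last term mixes $T_3=\pm1/2$. The potential is O(4) symmetric, so $\hat
T=0$. In each multiplet, one real field has its propagator shifted by
$d=-\lambda_0h^2/[2(s+m^2)^2]$. For $S$, Eq.~(\ref{epsgen}) gives
$2\|d\|^2/h^2$. For $\phi$, the shifted direction rotates with $\theta$, so
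$\|\partial_\theta G\|^2=2\|d\|^2$ and the result is $(2-3)\|d\|^2/h^2$.
Including the factor $1/2$ for real fields,
\begin{equation}
\eps=\frac{\lambda_0^2v^2}{768\pi^2}\left(\frac2{m_S^2}-\frac1{m_\phi^2}\right).
\end{equation}
With $n$ copies and $n\lambda_0=6y_t^2$, this sector cancels the top loop. At
$m_S^2=2m_\phi^2$ it shifts neither $T$ nor $\kappa_Z$ at order $v^2$, although
it can affect other observables.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Discussions}
\label{sec:concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Implications for Fine-Tuning}

Table~\ref{tab} evaluates our bounds with $\Lambda=30$ TeV, the value used in
\cite{FRW}. FCC-ee is expected to measure $\kappa_Z$ at about the per-mille
level \cite{FSR}, and we show two illustrative limits on $\eps$, subject to the
comments in Sec.~\ref{sec:comments}. For $\hat T$ we take twice the errors
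$1.29\times10^{-5}$ and $0.63\times10^{-5}$ found in scenarios S1 and S3 of
\cite{GSV}. These are marginalized over $\hat S$, $W$ and $Y$, so we need no
assumption about those parameters. Such precision relies on progress in theory
and on a top threshold scan \cite{GMSV}. The choice between the pole and
running top mass is a higher-order effect, but it is numerically important, so
we show both.

\begin{table}[h]
\centering
\begin{tabular}{ll|cc|cc}
 & & \multicolumn{2}{c|}{$m_t=173$ GeV} & \multicolumn{2}{c}{$m_t=150$ GeV}\\
Sector & Limit & $\mbar$ [GeV] & $\Delta$ & $\mbar$ [GeV] & $\Delta$\\ \hline
Any two-level, $N=6$ & $\eps<2\times10^{-3}$ & 270 & 2 & 210 & 0.7\\
 & $\eps<1\times10^{-3}$ & 390 & 5 & 290 & 2\\ \hline
Stops or folded stops & $\hat T<2.6\times10^{-5}$ & 940 & 28 & 640 & 11\\
 & $\hat T<1.3\times10^{-5}$ & 1330 & 52 & 910 & 20
\end{tabular}
\caption{Lower bounds on $\mbar$ and on the tuning $\Delta$, rounded, from
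Eqs.~(\ref{main}), (\ref{Tstop}) and (\ref{Delta}). They hold for all masses
and mixings.}
\label{tab}
\end{table}

For a general sector the guaranteed reach is modest. Since Eq.~(\ref{main}) is
optimal and already holds to within 20\% for unmixed singlets, only better
precision can raise it substantially. The reach grows quickly once doublets
take part in the cancellation. With $N_D=N_S$, $\hat T=2.6\times10^{-5}$ and
$\eps=2\times10^{-3}$, the first term of Eq.~(\ref{joint}) dominates for
$f\gtrsim0.2$. The few-percent sensitivity found for stops in \cite{FRW} thus
comes from the share of the top loop canceled by doublets, and does not depend
on the detailed form of the stop mass matrix.

\subsection{Implications for Folded Stops and Neutral Partners}

Color enters our formulas only as a multiplicity. The bounds therefore apply
unchanged to folded stops, including the blind spot left open in \cite{FRW}.
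They use no information about flavor observables, higgsinos or heavy Higgs
bosons. For gauge-singlet partners, they extend the relation between
Higgsstrahlung and naturalness found in \cite{CEM} to arbitrary mass and
coupling matrices.

These results concern the one-loop contribution of the scalars. They constrain
fine-tuning, and they do not exclude one light stop accompanied by a heavy one.
New fermions, or scalars outside the two-level class, can contribute to $\eps$
with the opposite sign and would require a separate analysis.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Loop Inequality}
\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We measure $s$ in units of $m^2$, and set $t_j=m_j^2/m^2$, $\xi_j=w_j/(\ell
m^2)$ and $\xi=\sum_j\xi_j$. Define the normalized average
\begin{equation}
\langle\varphi\rangle=3\int_0^\infty\frac{s^2ds}{(s+1)^4}\,\varphi(s),
\qquad\langle1\rangle=1 .
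\end{equation}
Eq.~(\ref{lemma}) is then equivalent to
\begin{equation}
\left(1+\frac\xi2\right)\langle\bar g^2\rangle\ge\frac45,\qquad
\bar g=1-\sum_j\frac{\xi_j}{s+t_j}.
\label{goal}
\end{equation}
The case $\xi=0$ is immediate, so we take $\xi>0$.

\subsection{Reduction to a single mass}

Let $g=1-\xi/(s+t)$ and $a_k(t)=\langle(s+t)^{-k}\rangle$, and define
\begin{equation}
J(t,\xi)=\langle g^2\rangle=1-2\xi a_1+\xi^2a_2,\qquad
\partial_tJ=2\xi\left\langle\frac{g}{(s+t)^2}\right\rangle=2\xi(a_2-\xi a_3).
\end{equation}
The function $J$ is continuous for $t\ge0$. As $t\to0$, $a_3$ diverges while
$a_2$ stays finite, so $\partial_tJ<0$. For $t\ge\xi$ we have $g>0$, so
$\partial_tJ>0$. At fixed $\xi$, the minimum of $J$ therefore lies at some
$0<t<\xi$. There $\langle g/(s+t)^2\rangle=0$, and $g$ changes sign once, from
negative to positive, at $s_*=\xi-t$.

For any $t_j\ge0$, the function $\psi(s)=(t_j-t)(s+t)/(s+t_j)$ is
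non-decreasing, since $\psi'=(t_j-t)^2/(s+t_j)^2$. Hence
\begin{equation}
\left\langle g\left(\frac1{s+t}-\frac1{s+t_j}\right)\right\rangle
=\left\langle\frac{g\,\psi}{(s+t)^2}\right\rangle
=\left\langle\frac{g\,[\psi-\psi(s_*)]}{(s+t)^2}\right\rangle\ge0 .
\end{equation}
Summing with weights $\xi_j$ gives $\langle g(\bar g-g)\rangle\ge0$, and so
\begin{equation}
\langle\bar g^2\rangle\ge\langle g^2\rangle+2\langle g(\bar g-g)\rangle\ge J .
\end{equation}
It remains to show that $F(t,\xi)\equiv(1+\xi/2)J\ge4/5$ for $0\le t\le\xi$.

\subsection{Existence of a minimum}

At $\xi=0$ we have $F=1$. To study $\xi\to\infty$, put $s=\xi\sigma$ and pass
to a subsequence on which $t/\xi\to\tau\in[0,1]$. Fatou's lemma gives
\begin{equation}
\liminf\,\xi J\ge3\int_0^\infty\frac{d\sigma}{\sigma^2}
\left(1-\frac1{\sigma+\tau}\right)^2 .
\end{equation}
The right side is infinite for $\tau<1$ and equals $3$ for $\tau=1$. Thus
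$\liminf F\ge3/2$. On the other hand, $a_1(1)=1/4$ and $a_2(1)=1/10$ give
$F(1,2)=4/5$. So $F$ attains its minimum at a finite $\xi>0$. By the previous
subsection this point has $0<t<\xi$, and both derivatives of $F$ vanish there.

\subsection{The value at a stationary point}

The functions $a_k$ contain logarithms, but these can be eliminated. The
measure is $d[s^3/(s+1)^3]$, so an integration by parts gives $3a_k=k\langle
s(s+1)/(s+t)^{k+1}\rangle$ for $k\ge1$. Inserting
$s(s+1)=(s+t)^2+(1-2t)(s+t)+t(t-1)$, we obtain
\begin{equation}
2(1+t)a_1=1+t(t-1)a_2,\qquad(1+4t)a_2=2a_1+2t(t-1)a_3 .
\end{equation}
The condition $\partial_tF=0$ is $a_3=a_2/\xi$. With $q=2t(t-1)/\xi$, these
relations become
\begin{equation}
\frac{2a_1}{a_2}=1+4t-q,\qquad\frac1{a_2}=3t^2+6t+1-(1+t)q .
\label{ratios}
\end{equation}
The condition $\partial_\xi F=0$ is $1-4(1+\xi)a_1+(4\xi+3\xi^2)a_2=0$. After
multiplying by $\xi/a_2$ and using Eq.~(\ref{ratios}), it factorizes:
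\begin{equation}
(\xi-t+1)\left[3\xi^2-(5t+1)\xi+2t(t-1)\right]=0 .
\end{equation}
The first factor is positive, so the second vanishes. Writing $\xi=zt$ with
$z>1$, we find
\begin{equation}
t=\frac{z+2}{(z-1)(3z-2)},\qquad q=5t+1-3\xi .
\end{equation}
Eq.~(\ref{ratios}) now gives $1/a_2=3\xi(1+t)-2t^2$ and
$J/a_2=1/a_2+t\xi-2\xi^2$. In terms of $z$,
\begin{equation}
\frac1{t\,a_2}=\frac{3z^2-2z+2}{z-1},\qquad
\frac{J}{t\,a_2}=\frac{7z^2-8z+4}{3z-2},\qquad
1+\frac\xi2=\frac{7z^2-8z+4}{2(z-1)(3z-2)} .
\end{equation}
At any such stationary point, therefore,
\begin{equation}
F=\frac{(7z^2-8z+4)^2}{2(3z-2)^2(3z^2-2z+2)}
=\frac45+\frac{(z-2)^2\,(29z^2-12z+4)}{10\,(3z-2)^2(3z^2-2z+2)} .
\end{equation}
The quadratics $29z^2-12z+4$ and $3z^2-2z+2$ have negative discriminants, so
both are positive. Hence $F\ge4/5$, with equality only at $z=2$, that is, at
$t=1$ and $\xi=2$. This proves Eq.~(\ref{goal}).

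\end{document}
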